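# The exact storage capacity of a spatially organized associative network with sparse patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the storage capacity, in the limit of sparse coding, of an autoassociative network of threshold-linear units with asymmetric, distance-dependent connections. Earlier estimates rest on a signal-to-noise analysis. We work instead with the dynamics of the finite network, loops included, and prove matching upper and lower bounds. A stable activity profile $f$ with threshold $\theta$ supports retrieval up to $\theta^2/\max(K*f^2)$ times $C/(2a\ln(1/a))$ patterns, where $K$ is the connectivity kernel, $C$ the number of connections per unit and $a$ the sparseness. Below this load all patterns are retrieved from imperfect cues and held for all time. Above it, every state near the retrieval state is expelled in one update. Loops do not affect the constant. In any dimension, sufficiently short-range connectivity leaves a positive fraction of the capacity of a structureless network, but never more than one half. On a ring, the bound of one half cannot be improved.

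## 1 Introduction

Recurrent connections modified by Hebbian plasticity are a standard model of memory in both hippocampus and neocortex. Hippocampal models usually ignore the positions of the cells. A network of this kind, with $C$ connections per unit and a fraction $a\ll1$ of units active in each pattern, is predicted to store

$$p_c\simeq\frac{C}{2a\ln(1/a)}\tag{1}$$

patterns [1, 2]. In neocortex nearby cells are preferentially connected, and a retrieved memory may then occupy only part of the tissue. The question is how much of (1) survives.

Roudi and Treves [3] posed this question for threshold-linear units on a ring. They derived mean-field equations by a self-consistent signal-to-noise analysis and found that short-range connectivity produces bumps of activity. They identified two causes of lost capacity: noise reverberating in loops, and the non-uniform profile. They estimated the two separately, the second from a Gaussian profile fitted to simulations, and multiplied the results. Later [4] they solved the equations numerically, obtaining a loss by a factor of 2 to 3 at $a=0.2$, and located the onset of bumps at zero load. Bumps of binary units were studied in [5]. These works give no exact expression for the capacity of a localized state, and they leave the signal-to-noise closure unproved.

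Rigorous results on Hebbian memories concern other regimes. They include bounds for unbiased patterns on the complete graph [6, 7] and on random graphs [8], and results for patterns with about $\log N$ active units [9]. We know of no proof of the constant in (1) at extensive load, with matching bounds and control of the dynamics, even without geometry.

The purpose of this article is to find the factor that multiplies (1) in the network of [3], and to prove it. The result is asymptotic: the number of units tends to infinity with $C$ proportional to it, and then $a\to0$. The main step shows that the crosstalk matrix is small on the units of the retrieved pattern together with *any* sufficiently small set of other units. No independence between the noise and the state then needs to be assumed. Uniform bounds of this type are familiar from compressed sensing [10].

Section 2 defines the model and states the capacity formula. Section 3 applies it without geometry, and Section 4 to the ring and to short-range connectivity in any dimension. Section 5 treats two kernels explicitly. The longer proofs follow the Discussion, in three Appendices.

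## 2 Methods

### 2.1 Threshold-linear network

The $N$ units sit at the points $x_i$ of a regular grid on the unit torus $\mathbb T^d$, and $|x|$ is the distance from $x$ to the origin. The kernel $K\ge0$ is even and Lipschitz, with $\int K=1$ and Fourier coefficients $\hat K_m$. We write $Kf$ for $K*f$ and $Kf^2$ for $K*(f^2)$.

Fix $c>0$ with $c\max K\le1$ and put $C=cN$. The connections $c_{ij}\in\{0,1\}$ are independent, with $\Pr\{c_{ij}=1\}=cK(x_i-x_j)$ for $i\ne j$ and $c_{ii}=0$. The pattern entries $\eta_i^\mu\in\{0,1\}$ are independent of each other and of the connections, with mean $a$. With $\xi_i^\mu=\eta_i^\mu-a$, the weights are

$$W_{ij}=\frac{c_{ij}}{Ca}\sum_{\mu=1}^p\xi_i^\mu\xi_j^\mu,\qquad p=\Big\lfloor\frac{\lambda C}{2aL}\Big\rfloor,\qquad L=\ln\frac1a .\tag{2}$$

Thus $\lambda$ is the load in units of (1).

A *state* is a vector of rates $v\ge0$ with mean $a$. It evolves by

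$$v(t+1)=(1-\tau)v(t)+\tau\Psi(v(t)),\qquad \Psi(v)_i=G\,[(Wv)_i-\vartheta]_+ ,\tag{3}$$

where the common threshold $\vartheta$ is set at each step so that $\Psi(v)$ has mean $a$. The weights and gain of [3] are $J=W/a$ and $g=G/a$.

We fix $G>1$ and a step $0<\tau\le1$ with $\tau(1+G\nu)<2$, where $\nu=-\inf_m\hat K_m\ge0$. Synchronous updating, $\tau=1$, is allowed whenever $\hat K\ge0$.

### 2.2 Retrieval states and the capacity formula

A *profile* is a probability density on $\mathbb T^d$ with Lipschitz constant at most $1+G\operatorname{Lip}K$. The profiles form a compact convex set $\mathcal P$, on which uniform and $L^2$ convergence coincide. The noiseless counterpart of (3) is the map of $\mathcal P$ into itself given by

$$\Phi_\tau f=(1-\tau)f+\tau\Phi f,\qquad \Phi f=G\,[Kf-\theta(f)]_+ ,\tag{4}$$

where $\theta(f)$ makes $\int\Phi f=1$. Integration gives $\theta(f)\ge1-1/G>0$. A profile is *fixed* if $\Phi f=f$.

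Although the network has no Hamiltonian, the map (4) has the Lyapunov function

$$E(f)=\frac1{2G}\int f^2-\frac12\int f\,Kf .$$

To see this, put $w=\Phi f-f$. The function $\Phi f/G-Kf+\theta(f)$ is nonnegative and vanishes where $\Phi f>0$. Hence $\int(f/G-Kf)w\le-\int w^2/G$, and expanding $E$ gives

$$E(\Phi_\tau f)\le E(f)-\frac\tau G\Big(1-\frac{\tau(1+G\nu)}2\Big)\int(\Phi f-f)^2 .\tag{5}$$

This holds for every square-integrable density. In particular, local minima of $E$ are fixed. We call a fixed profile *stable* if it is a local minimum of $E$ on $\mathcal P$ and all fixed profiles near it are its translates.

Put $n=aN$ and $\|v\|_q=(n^{-1}\sum_i|v_i|^q)^{1/q}$. The vector $\eta^\mu f$, with entries $\eta^\mu_if(x_i)$, is pattern $\mu$ modulated by $f$. We measure the retrieval error by

$$D_\mu(v,f)=\min_{\tilde f}\big(\|v-\eta^\mu\tilde f\|_1+\|v-\eta^\mu\tilde f\|_2\big),$$

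where $\tilde f$ runs over the translates of $f$. A statement holds *in the sparse limit* if, for every sufficiently small fixed $a$, its probability tends to one as $N\to\infty$.

A fixed profile $f$ is *retrieved at load $\lambda$* if for every $\varepsilon_0>0$ there is a $\delta>0$, and then for every $\varepsilon>0$ a time $t_0$, such that the following holds in the sparse limit. For all $\mu\le p$ and all states with $D_\mu(v(0),f)\le\delta$,

$$D_\mu(v(t),f)\le\varepsilon_0\ \text{ for all }t\ge0,\qquad D_\mu(v(t),f)\le\varepsilon\ \text{ for all }t\ge t_0 .$$

Neither $\delta$ nor $t_0$ may depend on $a$ or $N$. The capacity $\lambda_c(f)$ is the supremum of those $\lambda\ge0$ for which $f$ is retrieved at every load in $(0,\lambda)$. The capacity of the network, $\lambda_c(K,G)$, is the supremum of $\lambda_c(f)$ over fixed profiles.

Define the continuous function

$$\Lambda(f)=\frac{\theta(f)^2}{\max_xKf^2(x)}\tag{6}$$

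on $\mathcal P$.

**Theorem 1.** *Let $f$ be a fixed profile.*

1. *If $f$ is stable and $\lambda<\Lambda(f)$, then $f$ is retrieved at load $\lambda$.*
2. *If $\lambda>\Lambda(f)$, there is an $\varepsilon>0$ such that, in the sparse limit, no trajectory has $D_\mu(v(t),f)\le\varepsilon$ at two consecutive times, for any $\mu$.*
3. *If $f$ is not a local minimum of $E$, it is not retrieved at any load $\lambda<\Lambda(f)$.*

*Hence $\lambda_c(f)\le\Lambda(f)$, with equality when $f$ is stable, and $\lambda_c(f)=0$ unless $f$ is a local minimum. Moreover, the fixed profiles account for all accurate steady states:*

4. *For every $\lambda$ and $\varepsilon>0$ there is an $\varepsilon'>0$ with the following property in the sparse limit. If $v$ is a steady state of (3) whose restriction to $\{i:\eta_i^\mu=0\}$ has both norms at most $\varepsilon'$, then $D_\mu(v,\tilde f)\le\varepsilon$ for some fixed profile $\tilde f$.*

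The proof is in Appendices I and II. The formula has a simple reading. A unit at $x$ that should be silent receives noise of variance about $\lambda Kf^2(x)/2L$, and so fires with probability roughly $a^{\theta^2/(\lambda Kf^2(x))}$. Such units are negligible next to the $aN$ correct ones exactly when the exponent exceeds one everywhere.

## 3 The network without structure

Suppose that $G\hat K_m<1$ for all $m\ne0$. Then $E$ is strictly convex on $\mathcal P$. A fixed profile satisfies the first-order condition for a minimum, so $f\equiv1$ is the only one. It is stable and has $\theta=1-1/G$. Theorem 1 gives

$$\lambda_c(K,G)=(1-1/G)^2 .\tag{7}$$

For $K\equiv1$ this applies at every gain, and $\sup_G\lambda_c=1$. This proves (1) for threshold-linear units at every dilution $0<C/N\le1$.

No geometry does better. For every profile, $\theta(f)<\max Kf\le(\max Kf^2)^{1/2}$, and so $\Lambda(f)<1$.

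## 4 The network with distance-dependent connectivity

### 4.1 Appearance of bumps

Let $K$ be a strictly decreasing function of $|x|$. A *bump* is a fixed profile that is a nonincreasing function of $|x|$ and is positive exactly on a ball $|x|<R$. We require $R<1/2$ if $d=1$, and $R\le1/8$ if $d\ge2$.

Bumps are found from a linear problem. Let $\bar y$ be $y$ with its first coordinate reversed, and let $\zeta(R)$ be the largest eigenvalue of

$$T_R\varphi(x)=\int_{|y|<R,\ y_1>0}[K(x-y)-K(x-\bar y)]\,\varphi(y)\,dy\tag{8}$$

on the half ball. The radius of a bump solves $G\zeta(R)=1$, and $-\partial_1f$ is the corresponding eigenfunction. This reduction is due to Burger, Di Francesco and Franek [11], and to Kaib [12] in higher dimensions, who met the same equation in a model of aggregation.

**Theorem 2.** *Let $d=1$. If $G\hat K_1<1$, the capacity is given by (7). If $G\hat K_1>1$, the uniform profile has zero capacity and there is exactly one bump $f$. It is stable, and*

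$$\lambda_c(f)=\frac{\big(\int K(R-y)f(y)\,dy\big)^2}{\int K(y)f(y)^2\,dy}.\tag{9}$$

The proof is in Appendix III. The onset $G\hat K_1=1$ agrees with the zero-load criterion of [4]. Here it holds at every load below capacity.

The function $\zeta$ is continuous and strictly increasing, with $\zeta(1/2)=\hat K_1$ and eigenfunction $\sin2\pi x$. As $G$ decreases to $1/\hat K_1$, the bump therefore tends to $1+\cos2\pi x$, and (9) tends to

$$\frac{(1-\hat K_1)^2}{\frac32+2\hat K_1+\frac12\hat K_2}.$$

The denominator is $\max Kf^2\ge\int f^2=3/2$. So the bump appears with at most two thirds of the capacity of the uniform state that it replaces.

### 4.2 Storage capacity

#### 4.2.1 The role of the loops

The density of loops is governed by $c$, which does not appear in (6). Loops therefore leave the constant unchanged, even when neighbouring units are connected with probability one. The proof also applies to reciprocal connections, $c_{ij}=c_{ji}$. Of the two mechanisms proposed in [3], only the shape of the profile matters in the sparse limit.

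#### 4.2.2 The role of localization

Suppose that a fixed profile vanishes outside a strip of width $1/2$ in the first coordinate. Choose a point $x^*$ of its support at which that coordinate is largest. By continuity $Kf(x^*)=\theta$. All the activity lies on one side of $x^*$, and that side carries half of the weight of the even kernel. The Cauchy–Schwarz inequality gives

$$\theta^2=\big(Kf(x^*)\big)^2\le\tfrac12Kf^2(x^*),\qquad\text{so}\qquad\Lambda(f)\le\tfrac12 .\tag{10}$$

Short-range networks cannot avoid this loss. Let $k$ be a Lipschitz probability density on $\mathbb R^d$ that is a strictly decreasing function of $|x|$ and has a finite fourth moment. Put

$$K_\sigma(x)=\sigma^{-d}k(x/\sigma)+\beta_\sigma\qquad\text{for }x\in[-\tfrac12,\tfrac12]^d,$$

where the baseline $\beta_\sigma=O(\sigma^4)$ makes the integral one. For Gaussian $k$ and $d=1$ this is the connectivity of [3].

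**Theorem 3.** *In every dimension the following hold.*

1. *There is a $\sigma_0>0$, depending only on $k$, such that $\lambda_c(K_\sigma,G)\le1/2$ for all $\sigma<\sigma_0$ and all $G>1$.*
2. *For each $G>1$, exactly one compactly supported, radially nonincreasing probability density on $\mathbb R^d$ solves $f_*=G[k*f_*-\theta_*]_+$ for some $\theta_*$. For small $\sigma$, the profile $\sigma^{-d}f_*(x/\sigma)$ is stable and attains the capacity of the network. Furthermore,*

$$\lim_{\sigma\to0}\lambda_c(K_\sigma,G)=\kappa(k,G):=\frac{\theta_*^2}{\int k(y)f_*(y)^2\,dy}\in(0,\tfrac12].\tag{11}$$

The proof is in Appendix III. The case $d=2$ answers, for sparse patterns, the question left open in [3] about two-dimensional networks.

## 5 Two examples

*Exponential connectivity.* Take $d=1$ and $k(x)=\frac12e^{-|x|}$. Then $u=k*f_*$ obeys $u-u''=f_*$. Outside the bump $u=\theta_*e^{R-|x|}$, so $f_*(R)=0$ and $f_*'(R^-)=-G\theta_*$. Inside, $f_*''+q^2f_*=G\theta_*$ with $q=\sqrt{G-1}$. Therefore

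$$f_*(x)=\frac{G\theta_*}{G-1}\big(1+\sqrt G\cos qx\big)\quad(|x|\le R),\qquad R=\frac{\pi-\arctan q}{q}.$$

We integrate $e^{-x}f_*^2$ over $(0,R)$, using $\cos qR=-1/\sqrt G$ and $\sin qR=q/\sqrt G$. The result is

$$\kappa=\Big(1-\frac1G\Big)^2\left[1+\frac2{\sqrt G}+\frac{G(2G-1)-2(G-1)^2e^{-R}}{4G-3}\right]^{-1}.\tag{12}$$

This is about $0.18$ at $G=10$. It vanishes both as $G\to1$ and as $G\to\infty$. Unlike the structureless network, this one has a finite optimal gain.

*Nearly flat connectivity.* Take $d=1$, fix $R\in(\frac12,1)$, and let $k$ tend in $L^1$ to $\frac12\mathbf 1_{[-1,1]}$. The operator (8), formed with $k$, tends in norm to the operator on $(0,R)$ with kernel $\frac12\mathbf 1\{x+y>1\}$. This limit is nonzero, is bounded from $L^1$ to $L^2$, and has a range that vanishes on $(0,1-R)$.

The $L^2$-normalized principal eigenfunction $\varphi$ thus tends to zero in $L^2(0,1-R)$, while its $L^1$ norm stays bounded below. The bump at gain $G=1/\zeta(R)>1$ is $f_*(x)\propto\int_{|x|}^R\varphi$, and it becomes flat on $|x|\le1-R$. Hence

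$$\theta_*=(k*f_*)(R)\ge(1-R-o(1))f_*(0),\qquad\int k\,f_*^2\le(R+o(1))f_*(0)^2 .$$

So $\kappa\ge(1-R)^2/R-o(1)$. Letting $R\downarrow\frac12$ shows that the constant $1/2$ in Theorem 3 is the best possible on the ring.

## 6 Discussion

For sparse patterns, the capacity of a spatially organized network is set by its noiseless activity profile through (6). The threshold equals the signal at the edge of a bump, yet it must suppress the noise at the centre. This mismatch accounts for the whole loss of capacity. With the gain optimized in both networks, short-range connectivity reduces the capacity by a factor of at least two, and the factor stays bounded as the range shrinks. This is consistent with the factor of 2 to 3 found numerically in [4].

The results have limits. Our error terms are of order $(\ln(1/a))^{-1/2}$, so they give no numerical prediction at $a=0.2$. We keep $C/N$ and $G$ fixed as $a\to0$, which excludes extreme dilution. The capacity refers to accurate retrieval, and states with a finite share of their activity outside the pattern are not counted. Finally, a retrieved bump keeps its shape and its pattern for all time, but we do not claim that its position stays fixed.

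## Appendix I: The crosstalk

We consider pattern $\eta=\eta^1$. Let $F=\{i:\eta_i=1\}$ and let $B$ be its complement. A subscript set denotes restriction. Constants in $O(\cdot)$ do not depend on $a$ or $N$, and $o(1)$ refers to $N\to\infty$ at fixed small $a$. Each estimate below fails with probability smaller than any power of $1/N$. Since $p$ is proportional to $N$, they hold for all patterns at once.

Hoeffding's inequality and a finite net give

$$n^{-1}\sum_{i\in F}\phi(x_i)=\int\phi+o(1),\tag{I-1}$$

uniformly over any bounded family of uniformly Lipschitz functions $\phi$. In particular $|F|\le2n$.

Split the weights as

$$W_{ij}=\frac{\eta_i\eta_jK(x_i-x_j)}n+Y_{ij},\qquad Y=Z+Z',\qquad Z_{ij}=\frac{c_{ij}}{Ca}\sum_{\mu\ge2}\xi_i^\mu\xi_j^\mu .\tag{I-2}$$

The remainder has operator norm $\|Z'\|=O(\sqrt a)$. Indeed, put $P=(c_{ij}/C)$ and $H=\operatorname{diag}\eta$. The first pattern contributes $HPH/a-HP-PH+aP$ to $W$. The matrix $P$ differs from $\bar P=(K(x_i-x_j)/N)$ by $o(1)$ in norm [13, Theorem 4.4.5]. The Frobenius norms of $H\bar P$ and $a\bar P$ are $O(\sqrt a)$.

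**Lemma 1.** *For small $a$ and each $s\in[0,3]$,*

$$\max_{|S|\le sn}\|Z_{F\cup S,\,F\cup S}\|=O\big(\sqrt{s+1/L}\big),$$

*with a constant independent of $s$. The same holds for $Y$.*

*Proof.* Condition on $\eta$ and on the connections. Call a vector *flat* if its entries are at most $\sqrt a$ in modulus. Let $x,y$ have Euclidean length at most one, with at least one of them flat. For a single pattern $\xi$, put $Q=\sum_{i\ne j}c_{ij}x_iy_j\xi_i\xi_j$. We first show that

$$\mathbb E e^{tQ}\le e^{48a^2t^2}\qquad(1\le t\le L/8).\tag{I-3}$$

By transposition we may assume that $y$ is flat. Put $u=4t$ and $X_i=\sum_jc_{ij}y_j\xi'_j$, where $\xi'$ is an independent copy of $\xi$. Decoupling for quadratic forms with zero diagonal [13, Theorem 6.1.1] gives

$$\mathbb Ee^{tQ}\le\mathbb E\exp\Big(u\sum_ix_i\xi_iX_i\Big).$$

The function $\psi(r)=\ln\mathbb Ee^{r\xi_1}$ obeys $\psi(r)\le a(e^r-1-r)\le ar^2$ for $|r|\le1$. For all $r$, the Kearns–Saul inequality [14] gives

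$$\psi(r)\le\frac{(1-2a)r^2}{4\ln((1-a)/a)}\le\frac{r^2}{2L}.$$

Let $\bar\psi(r)$ equal $ar^2$ for $|r|\le1$ and $r^2/2L$ otherwise. Since $|x_i|\le1$, we have $\psi(x_ir)\le x_i^2\bar\psi(r)$. Averaging over $\xi$, and then using Jensen's inequality with weights $x_i^2$, yields

$$\mathbb Ee^{tQ}\le\max_i\mathbb Ee^{\bar\psi(uX_i)}.$$

The event $|uX_i|\le1$ contributes at most $1+2au^2\,\mathbb EX_i^2\le1+2a^2u^2$. Since $u\le L/2$, its complement contributes at most

$$\Pr\{|X_i|>2/L\}^{1/2}\,\big(\mathbb Ee^{LX_i^2/4}\big)^{1/2}.$$

We have $\mathbb Ee^{rX_i}\le e^{r^2/2L}$, and averaging over a Gaussian $r$ gives $\mathbb Ee^{LX_i^2/4}\le\sqrt2$. Flatness gives $\mathbb Ee^{\pm X_i/\sqrt a}\le e$, so the probability is at most $2\exp(1-2/(L\sqrt a))$. For small $a$ the complement therefore contributes less than $a^2u^2$. The total is at most $1+3a^2u^2$, which proves (I-3).

Now put $r=\sqrt{s+1/L}$, $t=rL/16$ and $A=3\lambda/2+400/c$. We have $Ca=cn$ and $pa^2\le\lambda cn/2L$. Independence of the patterns gives, for $x,y$ as above,

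$$\Pr\{x^{\mathsf T}Zy>Ar\}\le\exp(-tArcn+48pa^2t^2)\le e^{-25nLr^2}.\tag{I-4}$$

It suffices to take $|S|=\lfloor sn\rfloor$. There are at most $e^{n(sL+1)}=e^{nLr^2}$ such sets. For each, the unit sphere on $F\cup S$ has a $\frac14$-net of at most $9^{5n}$ points. The norm is at most twice the maximum of $x^{\mathsf T}Zy$ over pairs from this net [13, Section 4.4].

Split each net vector as $x=x'+x''$, where $x''$ holds the entries exceeding $\sqrt a$ in modulus. Then

$$x^{\mathsf T}Zy=x^{\mathsf T}Zy'+x'^{\mathsf T}Zy''+x''^{\mathsf T}Zy''.$$

There are at most $e^{23nLr^2}$ triples $(S,x,y)$. By (I-4), the first two terms are each at most $Ar$ for all of them. Since $\sum_i|x''_i|\le a^{-1/2}$, the third is at most $a^{-1}\max|Z_{ij}|$, which is $o(1)$ by Hoeffding's inequality. The norm is thus at most $5Ar$. The claim for $Y$ follows from $\|Z'\|=O(\sqrt a)$. ∎

For a profile $f$, put $z=Z(\eta f)$ and $b(f)=(\lambda\max Kf^2)^{1/2}$. Then $b\ge\sqrt\lambda$, and $\lambda<\Lambda(f)$ is equivalent to $b(f)<\theta(f)$.

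**Lemma 2.** *Fix $0<\gamma<\sqrt\lambda$. For small $a$, and simultaneously for all $f\in\mathcal P$, at most $n/L$ units of $B$ have $z_i>b+\gamma$, and at least $2n$ have $z_i>b-\gamma$.*

*Proof.* First fix $f$. For $i\in B$,

$$z_i=\sum_{\mu\ge2}\xi_i^\mu\omega_i^\mu,\qquad\omega_i^\mu=\frac1{Ca}\sum_{j\in F}c_{ij}f(x_j)\xi_j^\mu .$$

Given $\eta$ and the connections, the $\omega_i^\mu$ are independent over $\mu$ and sub-Gaussian on the scale $N^{-1/2}$. By Hoeffding's inequality for the $c_{ij}$ and by (I-1), their variance is $(1-a)(Kf^2(x_i)+o(1))/C$. The inequalities of Hoeffding and Bernstein then give, uniformly in $i$,

$$\max_\mu|\omega_i^\mu|=o(1),\qquad\sum_\mu(\omega_i^\mu)^2=\frac pC(1-a)Kf^2(x_i)+o(1).$$

Condition also on all pattern entries in $F$. The $z_i$ with $i\in B$ are now independent. By the Berry–Esseen theorem they are asymptotically Gaussian, uniformly in $i$, with mean zero and variance $(1-a)^2\lambda Kf^2(x_i)/2L$.

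Hence $\Pr\{z_i>b+\gamma/2\}\le a^{(1+\gamma/2b)^2}+o(1)$ for every $i\in B$. On a ball of fixed radius around the maximum of $Kf^2$, the variance is at least $(b-\gamma/4)^2/2L$. There $\Pr\{z_i>b-\gamma/2\}\ge a^{1-\epsilon}$ for some $\epsilon>0$. The radius, $\epsilon$ and the required smallness of $a$ are uniform over $\mathcal P$. By Hoeffding's inequality, the two counts at the levels $b\pm\gamma/2$ are at most $n/2L$ and at least $3n$ respectively.

Finally, applying Lemma 1 to a partition of the units into blocks shows that $\|Z\|$ is bounded independently of $N$. So $\mathcal P$ has a finite net, independent of $N$, with the following property. Moving $f$ to the nearest net point changes $b$ by at most $\gamma/4$, and changes at most $n/2L$ of the $z_i$ by more than $\gamma/4$. The bounds at the net points then give the lemma. ∎

## Appendix II: The dynamics

We work on the event that the estimates of Appendix I hold. The remaining arguments are deterministic.

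For $0<s\le1$, put $\|e\|_{(s)}=\|e\|_2+s^{-1/2}\|e_B\|_1$. If $L\ge1/s$, then

$$\|(Ye)_{F\cup S}\|_2=O\big(\sqrt s\,\|e\|_{(s)}\big)\qquad\text{whenever }|S|\le\lceil sn\rceil,\tag{II-1}$$

with a constant independent of $s$. To see this, follow [10] and sort the entries of $e_B$ by decreasing modulus into blocks of size $\lceil sn\rceil$. The $2$-norm of each block is at most $s^{-1/2}$ times the $1$-norm of the preceding one. Join $e_F$ to the first block, and apply Lemma 1, with $3s$, to each piece.

For a continuous function $0\le u\le\max K$, put $m_u(\vartheta)=G\int[u-\vartheta]_+$ and define $\theta_u$ by $m_u(\theta_u)=1$. Then $|\theta_u-\theta_{\tilde u}|\le\|u-\tilde u\|_\infty$ and $\theta_u\ge-1$. With $K_*=1+\max K$, the convex function $m_u$ vanishes at $\theta_u+K_*$. Therefore

$$m_u(\theta_u+r)\le1-r/K_*,\qquad m_u(\theta_u-r)\ge1+r/K_*\qquad(0\le r\le K_*).\tag{II-2}$$

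To a state $v$ we associate $u(x)=n^{-1}\sum_{j\in F}K(x-x_j)v_j$ and the profile $f'=G[u-\theta_u]_+$. By (I-2),

$$(Wv)_i=\eta_iu(x_i)+(Yv)_i .$$

If $v=\eta f+e$ with $f\in\mathcal P$, then

$$\|u-Kf\|_\infty=O(\|e\|_2)+o(1),\qquad Yv=z+y,\qquad y:=Z'(\eta f)+Ye .\tag{II-3}$$

**Lemma 3.** *Let $\mathcal U\subset\mathcal P$ be compact, with $\Lambda>\lambda$ on $\mathcal U$. There are $s,\delta_0>0$ such that the following holds for small $a$. If $v=\eta f+e$ is a state with $f\in\mathcal U$ and $\|e\|_{(s)}\le\delta_0$, then the next state is $\eta f^++e^+$, where $f^+\in\mathcal P$ and*

$$\|e^+\|_{(s)}\le(1-\tau/2)\|e\|_{(s)}+O(L^{-1/2}),\qquad\|f^+-\Phi_\tau f\|_\infty=O\big(\|e\|_{(s)}+L^{-1/2}\big).$$

*Proof.* Choose a small $\gamma>0$ with $\theta\ge b+4\gamma$ on $\mathcal U$. Put $\rho=\sqrt s\,\|e\|_{(s)}+L^{-1/2}$. The constants below do not depend on $s$. We choose $s$ first, then $\delta_0$, and then $a$.

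Lemma 1 with $S=\emptyset$, together with (II-1), gives $\|(Yv)_F\|_2=O(\rho)$. Define

$$S_0=\{i\in B:z_i>b+\gamma\},\qquad S_1=\{i\in B:y_i>\gamma\}.$$

Lemma 2 gives $|S_0|\le n/L$, and so $\|z_{S_0}\|_2=O(L^{-1/2})$ by Lemma 1. If $S_1$ contained $\lceil sn\rceil$ units, (II-1) would give $\gamma\sqrt s=O(\rho)$, which is false for small $\delta_0$ and $a$. Thus $|S_1|\le sn$ and $\|y_{S_1}\|_2=O(\rho)$.

For any threshold $\vartheta\ge b+2\gamma$ and any $i\in B$,

$$[(Wv)_i-\vartheta]_+\le|z_i|\mathbf 1_{S_0}(i)+|y_i|\mathbf 1_{S_1}(i).\tag{II-4}$$

The right side has $2$-norm $O(\rho)$ and at most $2sn$ nonzero entries. Its $1$-norm is therefore $O(\sqrt s\,\rho)$.

By (II-3), $\theta_u\ge b+3\gamma$. For $|\vartheta-\theta_u|\le\gamma$, the bounds above and (I-1) give

$$G\,\|[Wv-\vartheta]_+\|_1=m_u(\vartheta)+O(\rho).$$

The left side is monotone in $\vartheta$. By (II-2), the actual threshold is $\theta_u+O(\rho)$.

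Consequently $e'=\Psi(v)-\eta f'$ has $2$-norm $O(\rho)$ on $F$, and is controlled by (II-4) on $B$. So $\|e'\|_{(s)}=O(\rho)$. Choose $s$ so small that this reads

$$\|e'\|_{(s)}\le\tfrac12\|e\|_{(s)}+O(L^{-1/2}).$$

Also $\|f'-\Phi f\|_\infty\le2G\|u-Kf\|_\infty$. The lemma follows with $f^+=(1-\tau)f+\tau f'$ and $e^+=(1-\tau)e+\tau e'$. ∎

**Proof of Theorem 1.** Let $\mathcal M$ be the set of translates of $f$.

*Part 1.* Put $V=E-E(f)$. Take a closed neighbourhood $\mathcal U$ of $\mathcal M$ on which $\Lambda>\lambda$, which contains no other fixed profile, and on which $V>0$ outside $\mathcal M$. The last requirement can be met because a nearby zero of $V$ is a local minimum, and hence is fixed.

The compact sets $\mathcal V_h=\{\tilde f\in\mathcal U:V(\tilde f)\le h\}$ shrink to $\mathcal M$ as $h\downarrow0$. Fix $h$ so small that $\Phi_\tau\mathcal V_h$ lies in the interior of $\mathcal U$. For $0<h'\le h$, the continuous function

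$$\max(V(\tilde f),h')-V(\Phi_\tau\tilde f)$$

is positive on $\mathcal V_h$, by (5). Hence there is a $\Delta(h')>0$ such that, whenever $\tilde f\in\mathcal V_h$ and $f^+\in\mathcal P$ satisfies $\|f^+-\Phi_\tau\tilde f\|_\infty\le\Delta(h')$,

$$f^+\in\mathcal U,\qquad V(f^+)\le\max(V(\tilde f),h')-\Delta(h').\tag{II-5}$$

Write $v(0)=\eta f_0+e_0$, with $f_0\in\mathcal M$ and $\|e_0\|_{(s)}=O(\delta)$. For small $\delta$ and $a$, Lemma 3 and (II-5) with $h'=h$ give by induction, for all $t$,

$$v(t)=\eta f_t+e_t,\qquad f_t\in\mathcal V_h,\qquad\|e_t\|_{(s)}=O\big((1-\tau/2)^t\delta+L^{-1/2}\big).$$

Taking $h$, $\delta$ and $a$ small gives $D_1(v(t),f)\le\varepsilon_0$ for all $t$.

Now fix any $h'$. For small $a$, after a time independent of $a$ and $N$, we have $\|f_{t+1}-\Phi_\tau f_t\|_\infty\le\Delta(h')$. By (II-5), $f_t$ enters $\mathcal V_{h'}$ within $\lceil h/\Delta(h')\rceil$ further steps and stays there. Taking $h'$ small gives the bound $\varepsilon$ from some time $t_0$ on.

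*Part 2.* Choose a small $\gamma>0$ with $b(f)\ge\theta(f)+4\gamma$. After translating $f$, suppose that $v=\eta f+e$ with $\|e\|_1+\|e\|_2\le\varepsilon$. Put $\rho=\varepsilon+L^{-1/2}$. By Lemma 1 and (II-1) with $s=1$, both $\|(Yv)_F\|_2$ and $\|y_S\|_2$ are $O(\rho)$ for $|S|\le\lceil n\rceil$.

If the threshold satisfies $\vartheta\ge\theta(f)+\gamma$, then (II-2) and (II-3) give $\|\Psi(v)_F\|_1\le1-\gamma/K_*+O(\rho)$.

Otherwise $\vartheta<b-3\gamma$. Lemma 2 supplies a set $S\subset B$ of $\lceil n\rceil$ units with $z_i>b-\gamma$. Then $\|\Psi(v)_B\|_1\ge2\gamma-\|y_S\|_1=2\gamma-O(\rho)$.

Since $\|\Psi(v)\|_1=1$, in both cases $\|\Psi(v)_B\|_1\ge\gamma/2K_*$ for small $\varepsilon$ and $a$. The next state then has $D_1\ge\tau\gamma/2K_*>\varepsilon$.

*Part 3.* Suppose that $f$ is retrieved at some $\lambda<\Lambda(f)$. Take a closed neighbourhood $\mathcal U$ of $\mathcal M$ on which $\Lambda>\lambda$. Choose $\varepsilon_0$ so small that $\mathcal U$ contains all profiles within $L^2$ distance $2\varepsilon_0$ of $\mathcal M$.

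There are profiles $f_0$ arbitrarily near $f$ with $E(f_0)<E(f)$. Choose one so near that the state $v(0)$ proportional to $\eta f_0$ has $D_1(v(0),f)\le\delta$. Lemma 3 then applies at every step, because the assumed bound $D_1\le\varepsilon_0$ keeps $f_t$ in $\mathcal U$. It gives $\|e_t\|_{(s)}=O(L^{-1/2})$ and, by (5),

$$E(f_{t_0})\le E(f_0)+O(t_0L^{-1/2}).$$

But retrieval requires $E(f_{t_0})\ge E(f)-O(\varepsilon+L^{-1/2})$. Taking $\varepsilon$ and then $a$ small gives a contradiction.

*Part 4.* Lemma 1 and (II-1) with $s=1$ give $\|(Yv)_F\|_2=O(\rho)$, where now $\rho=L^{-1/2}(1+\|v_F\|_2)+\varepsilon'$. On $F$ we have $v_i=G[u(x_i)+(Yv)_i-\vartheta]_+$.

Since $\|v_F\|_1\le1$ and $u\ge0$, the threshold is at least $-O(1+\rho)$. So $\|v_F\|_2=O(1+\rho)$. For small $a$ this forces $\|v_F\|_2=O(1)$ and $\rho=O(L^{-1/2}+\varepsilon')$.

From $\|v_F\|_1\ge1-\varepsilon'$ we get $m_u(\vartheta)=1+O(\rho)$, and so $\vartheta=\theta_u+O(\rho)$ by (II-2). Thus $v-\eta f'$ is $O(\rho)$ in both norms. By (II-3), $\|\Phi f'-f'\|_\infty=O(\rho)$. As $\mathcal P$ is compact, $f'$ is arbitrarily close to a fixed profile when $\rho$ is small. ∎

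## Appendix III: The profiles

Throughout, $K$ is a strictly decreasing function of $|x|$. For a bump, $K$ and $f^2$ have nested superlevel sets, so $Kf^2$ is largest at the origin.

**Lemma 4.** *For a given gain there is at most one bump. All fixed profiles sufficiently near it are its translates.*

*Proof.* Let $f$ be a bump, positive on the ball $A=\{|x|<R\}$. Put $u=Kf$ and $\varphi=-\partial_1f$. The function $\varphi$ is odd in $x_1$ and nonnegative for $x_1>0$, and

$$-\partial_1u(x)=\int_{A\cap\{y_1>0\}}[K(x-y)-K(x-\bar y)]\,\varphi(y)\,dy .\tag{III-1}$$

The bracket is positive for $0<x_1<1/2$. On $A$ we have $f=G(u-\theta)$, so $\varphi=GT_R\varphi$.

By the Perron–Frobenius theorem for positive kernels, $1/G=\zeta(R)$ and this eigenvalue is simple. The Rayleigh principle and the positivity of the eigenfunction show that $\zeta$ is strictly increasing. So $G$ determines $R$, then $\varphi$ up to a factor, and then $f$ by normalization. This is the argument of [11, 12], and it applies equally on $\mathbb R^d$.

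Equation (III-1) also shows that $\varphi$ has a positive limit at the boundary point $(R,0,\dots,0)$, and that $u<\theta$ for $|x|>R$. For $d\ge2$ the second claim uses two facts. The function $u$ is radial on $|x|\le3R$. Beyond that, every point of $A$ is further than $2R$ away, so $u$ is smaller than on the boundary of $A$.

Suppose now that fixed profiles $f_l\to f$ are not translates of $f$. Translate them so that $f$ is the nearest translate to each in $L^2$. Then $w_l=(f_l-f)/\|f_l-f\|_{L^2}$ is orthogonal to every $\partial_jf$.

The functions $Kw_l$ are bounded and equicontinuous, and the ratios $(\theta(f_l)-\theta(f))/\|f_l-f\|_{L^2}$ are bounded. The set $\{u=\theta\}$ has measure zero. Along a subsequence, therefore, $w_l$ converges boundedly almost everywhere to a function $w$ with

$$w=G\,\mathbf 1_A\,(Kw-\beta),\qquad\int w=0,\qquad\int w^2=1,\qquad\int w\,\partial_jf=0,$$

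for some constant $\beta$.

The part of $w$ that is odd in $x_1$ is fixed by $GT_R$ and orthogonal to $\varphi$, so it vanishes. The same holds in every direction. Hence $w$ is radial. Define

$$U(x)=\frac{x}{|x|^d}\int_0^{|x|}w(r)\,r^{d-1}dr .$$

This vector field is continuous, has divergence $w$, and vanishes outside $A$ because $\int w=0$. On $A$, the field $U-G\,KU+G\beta x/d$ is continuous, radial and divergence-free, and so it is zero. Its first component gives

$$U_1=GT_RU_1-G\beta x_1/d .$$

Pairing with $\varphi$ on the half ball gives $\beta=0$. So $U_1$ is a multiple of $\varphi$. But $U_1$ vanishes on the boundary of $A$ and $\varphi$ does not. Thus $U=0$ and $w=0$, a contradiction. ∎

**Proof of Theorem 2.** The functions $\sin2\pi mx$ are eigenfunctions of $T_{1/2}$ with eigenvalues $\hat K_m$. The first is positive on $(0,1/2)$, so $\hat K_1$ is the largest of them. If $G\hat K_1<1$, Section 3 applies.

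If $G\hat K_1>1$, adding a small cosine to the uniform profile lowers $E$. By Theorem 1, its capacity is zero.

Since $K$ is a compact operator and $\int fKf\le\max K$, the function $E$ has a minimizer among square-integrable densities. Symmetric decreasing rearrangement on the circle preserves $\int f^2$ and does not decrease $\int fKf$ [15]. So we may take the minimizer to be even and nonincreasing in $|x|$. By (5) it is fixed, and hence lies in $\mathcal P$.

If it were positive almost everywhere, then $f=G(Kf-\theta)$ would force $\hat f_1=0$. For an even nonincreasing function this means $f\equiv1$, which is not a minimizer. So $f$ is a bump. Lemma 4 gives uniqueness and stability, and Theorem 1 gives (9). ∎

**Lemma 5.** *For each $\Lambda_0>0$ there are $r_0,\sigma_1>0$, independent of $G$, with the following property. If $K=K_\sigma$ with $\sigma<\sigma_1$, every local minimum $f$ of $E$ with $\Lambda(f)\ge\Lambda_0$ vanishes outside a ball of radius $r_0\sigma$.*

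*Proof.* Let $\chi$ be smooth with $\int\chi f=0$. Then $f(1+t\chi)\in\mathcal P$ for small $|t|$. The second variation of $E$ is nonnegative, and $f^2/G=f(Kf-\theta)$. Together these give

$$\theta\iint(\chi(x)-\chi(y))^2f(x)f(y)\le\iint K(x-y)(\chi(x)-\chi(y))^2f(x)f(y).$$

Adding a constant to $\chi$ changes neither side. We may therefore sum over $\chi=\cos2\pi x_j$ and $\chi=\sin2\pi x_j$. The sum of the squared differences lies between $16|x-y|^2$ and $4\pi^2|x-y|^2$. By the Cauchy–Schwarz inequality,

$$16\,\theta\iint|x-y|^2f(x)f(y)\le4\pi^2\Big(\int K(x)|x|^4dx\Big)^{1/2}(\max Kf^2)^{1/2}=O\big(\sigma^2\theta/\sqrt{\Lambda_0}\big).$$

Hence $\int|x-x_0|^2f\le M\sigma^2$ for some point $x_0$, with $M$ depending only on $k$ and $\Lambda_0$.

The density $Kf$ then also has second moment $O(\sigma^2)$ about $x_0$, so its maximum is at least a constant times $\sigma^{-d}$. The same lower bound holds for $\theta$, because $\theta\ge\sqrt{\Lambda_0}\max Kf$. For $|x-x_0|\ge2r\sigma$, on the other hand, Chebyshev's inequality gives

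$$Kf(x)\le\sigma^{-d}\Big(\max_{|y|\ge r}k(y)+k(0)M/r^2\Big)+\beta_\sigma .$$

For large $r$ and small $\sigma$ this is less than $\theta$, and so $f(x)=0$. ∎

**Lemma 6.** *Every compactly supported probability density on $\mathbb R^d$ that solves $f=G[k*f-\theta]_+$ is radially nonincreasing about some point.*

Symmetry results of this kind are known [16]. We give a short proof by the method of moving planes in integral form [17].

*Proof.* Let $x^t$ be the reflection of $x$ in the plane $x_1=t$, and put $u=k*f$. On the half space $x_1>t$, define $h_t(x)=f(x^t)-f(x)$. Then

$$u(x^t)-u(x)=\int_{y_1>t}[k(x-y)-k(x-y^t)]\,h_t(y)\,dy ,$$

and the bracket is positive. Let $t_*$ be the smallest number such that $h_t\ge0$ for all $t\ge t_*$. It is finite because $f$ has compact support.

Suppose that $h_{t_*}\not\equiv0$. Then $u(x^{t_*})>u(x)$ throughout the half space. The set $\Omega_t=\{h_t<0\}$ lies in the support of $f$, and $u(x^t)<u(x)$ on it. So its measure tends to zero as $t\to t_*$. The displayed identity gives

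$$\sup\,[-h_t]_+\le G\,k(0)\,|\Omega_t|\,\sup\,[-h_t]_+ .$$

Thus $h_t\ge0$ for all $t$ near $t_*$, a contradiction.

So $f$ is symmetric about the plane $x_1=t_*$ and nonincreasing beyond it. The same holds in every direction, and each plane of symmetry passes through the centre of mass. ∎

**Proof of Theorem 3.** *Part 1.* By Theorem 1, a profile with $\lambda_c(f)>1/2$ is a local minimum with $\Lambda(f)>1/2$. For small $\sigma$, Lemma 5 confines it to a strip of width $1/2$, whatever the gain. This contradicts (10).

*Part 2.* Fix $G>1$ and let $f_\sigma$ minimize $E$. The uniform density $\phi$ on a sufficiently large ball of $\mathbb R^d$ satisfies $\int\phi\,(k*\phi)>\int\phi^2/G$. Rescaling it shows that $-E(f_\sigma)$ is at least a positive constant times $\sigma^{-d}$.

A fixed profile has $\theta=-2E$, and $f_\sigma\le G\max K_\sigma=O(\sigma^{-d})$. Hence $\Lambda(f_\sigma)\ge\Lambda_0$ for some $\Lambda_0>0$ and all small $\sigma$.

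By Lemma 5, for small $\sigma$ every local minimum with $\Lambda\ge\Lambda_0$ is supported in a ball of radius $1/16$. Extended by zero, it solves the equation on $\mathbb R^d$ with kernel $\sigma^{-d}k(\cdot/\sigma)$ and threshold $\theta-\beta_\sigma$. Indeed, toroidal and Euclidean distances to the support agree within $1/4$ of the centre, and further out the Euclidean convolution decreases along rays.

By Lemmas 6 and 4, every such local minimum is a translate of one bump $\sigma^{-d}f_*(x/\sigma)$, with $f_*$ unique and independent of $\sigma$. In particular $f_\sigma$ is such a translate, and it is stable. Every other fixed profile has capacity less than $\Lambda_0$, by Theorem 1. Therefore

$$\lambda_c(K_\sigma,G)=\Lambda(f_\sigma)=\frac{(\theta_*+\sigma^d\beta_\sigma)^2}{\int k(y)f_*(y)^2dy+\sigma^d\beta_\sigma\int f_*^2}.$$

Letting $\sigma\to0$ gives (11). The limit is at least $\Lambda_0$, and at most $1/2$ by Part 1. ∎

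## References

[1] M. V. Tsodyks and M. V. Feigel'man, *Europhys. Lett.* **6**, 101 (1988).

[2] A. Treves and E. T. Rolls, *Network* **2**, 371 (1991).

[3] Y. Roudi and A. Treves, An associative network with spatially organized connectivity, *J. Stat. Mech.* P07010 (2004); cond-mat/0407128.

[4] Y. Roudi and A. Treves, Localized activity profiles and storage capacity of rate-based autoassociative networks, cond-mat/0505349.

[5] K. Koroutchev and E. Korutcheva, Bump formation in a binary attractor neural network, cond-mat/0512448.

[6] C. M. Newman, *Neural Networks* **1**, 223 (1988).

[7] M. Talagrand, Rigorous results for the Hopfield model with many patterns, *Probab. Theory Relat. Fields* **110** (1998).

[8] M. Löwe and F. Vermet, Capacity of an associative memory model on random graph architectures, arXiv:1303.4542.

[9] V. Gripon, J. Heusel, M. Löwe and F. Vermet, *J. Stat. Phys.* **164**, 105 (2016); M. Löwe and F. Vermet, arXiv:2603.26217.

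[10] E. Candès, J. Romberg and T. Tao, *Comm. Pure Appl. Math.* **59**, 1207 (2006).

[11] M. Burger, M. Di Francesco and M. Franek, Stationary states of quadratic diffusion equations with long-range attraction, arXiv:1103.5365.

[12] G. Kaib, Stationary states of an aggregation equation with degenerate diffusion and bounded attractive potential, arXiv:1604.07298.

[13] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).

[14] M. Kearns and L. Saul, *Proc. 14th Conf. on Uncertainty in Artificial Intelligence* (1998); D. Berend and A. Kontorovich, *Electron. Commun. Probab.* **18**, no. 3 (2013).

[15] A. Baernstein II and B. A. Taylor, *Duke Math. J.* **43**, 245 (1976).

[16] J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, *Invent. Math.* **218**, 889 (2019).

[17] W. Chen, C. Li and B. Ou, *Comm. Pure Appl. Math.* **59**, 330 (2006).
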